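\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\eq}[1]{Eq.\,(\ref{#1})}
\newcommand{\Dt}{\Delta t}
\newcommand{\Dm}{\Delta m}
\newcommand{\DG}{\Delta\Gamma}
\newcommand{\G}{\Gamma}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\re}{{\rm Re}}
\newcommand{\im}{{\rm Im}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf Sharp lower bounds on time reversal violation\\[1mm]
in B mesons from arbitrary tags}

\vskip8mm
{\Large Abstract}
\vskip3mm

\parbox[t]{\textwidth}{We bound from below the T-odd part of the neutral B
mass matrix, without orthogonal tags and without expanding in small
parameters. For any three classes of decays with T-even filters, the initial
slopes $L$ of the asymmetries between the two orders of decay obey
$|M_{12}-M_{21}|^2\ge L_{fg}L_{gh}+L_{gh}L_{hf}+L_{hf}L_{fg}$. This inequality
is exact and optimal, and it contains no efficiency or branching fraction. It
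allows wrong-sign and wrong-strangeness amplitudes, any width difference, any
CPT violation in the mixing, and decoherence between the two decays. A second
sharp inequality needs no entanglement and holds for a beam in an unknown
state. The published BaBar fits give $|M_{12}-M_{21}|>0.41\,\Dm$ at 95\%
confidence level. They also show at $5.9\sigma$, with no hypothesis on the
decay amplitudes, that some transition between B states differs from its
reverse. We state when T invariance makes a filter T-even, and show that a
condition of this kind cannot be avoided.}
\end{center}
\newpage

Time reversal (T) is the hardest of the discrete symmetries to test on its own.
The CP violation found in kaons and in B mesons~\cite{cp} implies T violation
through the CPT theorem. A direct test, however, must compare a transition with
its reverse, and in practice a decay cannot be run backwards. CPLEAR made such a
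comparison for $K^0\leftrightarrow\bar K^0$ oscillations~\cite{cplear}, but
that asymmetry relies on the width difference, and its meaning has been
debated~\cite{wolf}.

The entangled pairs of the B factories avoid this objection. Building on the CP
tag of Ba\~nuls and Bernab\'eu~\cite{bb}, \'Alvarez and Szynkman~\cite{as}
showed that the ordered decays $(\ell^-,J/\psi K_L)$ and $(J/\psi K_S,\ell^+)$
measure a transition and its reverse, and they found in the data of 2006 that
the two differ. A dedicated analysis by BaBar~\cite{bmv,babar12} later reached
$14\sigma$. These tests need pairs of orthogonal tags. In Ref.~\cite{as}
orthogonality follows from neglecting wrong-sign decays, wrong-strangeness
decays and direct CP violation, and the width difference $\DG$ is set to zero.
Departures from the ideal case have since been studied by expanding in small
parameters~\cite{app,mou,bbn16}. Applebaum {\it et al.}~\cite{app} found in
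this way that CPT violation in the strangeness changing decay can imitate the
signal.

It is then natural to ask what the data prove when the tags are unknown and
nothing is assumed to be small, and how much T violation they require. This
letter has three aims: $(i)$ to establish a difference between a transition and
its reverse with no input on the decay amplitudes; $(ii)$ to derive exact and
optimal lower bounds on the T-odd part of the effective Hamiltonian, one valid
for any evolution of the meson and the other for any initial state; and $(iii)$
to evaluate these bounds with published data.

The closest earlier work is that of Bernab\'eu, Botella and Nebot~\cite{bbn13}.
They bypassed orthogonality by means of closure and of measured survival
probabilities, and they noticed that the latter cancel in a cyclic combination
of three channels. Our \eq{loop} is their identity, extended to mixed filters
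and general evolution; it recalls Kolmogorov's loop criterion for Markov
chains~\cite{kolm}. That identity involves normalizations which the published
fits leave free. It has also been stressed that single-meson rates suffice to
show T violation, given suitable assumptions on the decay
amplitudes~\cite{single}. The sign criterion drawn from \eq{loop}, the
inequalities (\ref{main}), (\ref{four}) and (\ref{beam}), and the optimality
statements are, to our knowledge, new.

The operator T is antiunitary and maps $B^0$ and $\bar B^0$ at rest into
themselves, so their phases can be chosen to make it complex conjugation.
Invariance of the effective Hamiltonian $H=M-i\boldsymbol\G/2$ then means
$H_{12}=H_{21}$. We shall bound
\begin{equation}
\mu_T\equiv|M_{12}-M_{21}|=2\,|\im\,M_{12}| .
\end{equation}
With $U=e^{-iH\Dt}$ and $B_+=(B^0+\bar B^0)/\sqrt2$, this is the initial rate of
growth of the difference between $|\langle B_+|U|B^0\rangle|^2$ and
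$|\langle B^0|U|B_+\rangle|^2$, which is the kind of difference sought in
Ref.~\cite{as}. A flavour phase rotation can always make $M_{12}$ real, so
$\mu_T$ has a meaning only relative to the decays. Our bounds hold for every
choice of T that leaves the decays invariant, in a sense made precise below.

A class $f$ of decays, exclusive or inclusive, is described by a positive
$2\times2$ matrix $E_f$, its {\it filter}. A meson in the state $\rho$ is
recorded in the class $f$ at the rate $\Tr(E_f\rho)$. Efficiencies and
misidentification are part of $E_f$, provided they depend neither on time nor on
the other decay. We write
\begin{equation}
E_f=n_f\hat E_f,\qquad \hat E_f=\tfrac12(1+\vec e_f\cdot\vec\sigma),\qquad
n_f>0,\quad|\vec e_f|\le1,
\end{equation}
and treat $n_f$ and $\vec e_f$ as unknown.

Consider a pair which is in the antisymmetric state when the first meson
decays. This state is preserved by any $H$, and its projector is
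$(1-\vec\sigma\otimes\vec\sigma)/4$. A first decay in the class $f$ therefore
leaves the partner in the state $1-\hat E_f$. We let the partner evolve by an
arbitrary linear map $\Lambda_{\Dt}$, which need not come from a Hamiltonian.
The intensity for $f$ followed by $g$ is
\begin{equation}
I(f,g,\Dt)=c\,n_fn_g\,\Tr\big[\hat E_g\Lambda_{\Dt}(1-\hat E_f)\big]
=c\,n_fn_g\,(u_g-P_{f\to g}),
\label{int}
\end{equation}
where $c$ is common to all classes, $u_g=\Tr[\hat E_g\Lambda_{\Dt}(1)]$, and
$P_{f\to g}=\Tr[\hat E_g\Lambda_{\Dt}(\hat E_f)]$ is the transition probability
between the two filtered states. The normalizations cancel in the temporal
asymmetry~\cite{bb}
\begin{equation}
A_{fg}(\Dt)=\frac{I(f,g,\Dt)-I(g,f,\Dt)}{I(f,g,\Dt)+I(g,f,\Dt)} .
\end{equation}
We say that $f$ {\it precedes} $g$ when $A_{fg}>0$.

A single asymmetry says nothing about reversed transitions, because it contains
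$u_g-u_f$. Around a closed loop $f_1,\dots,f_N,f_{N+1}=f_1$ these terms cancel:
\begin{equation}
\sum_{k}\frac{I(f_k,f_{k+1},\Dt)-I(f_{k+1},f_k,\Dt)}{c\,n_{f_k}n_{f_{k+1}}}
=\sum_k\big(P_{f_{k+1}\to f_k}-P_{f_k\to f_{k+1}}\big).
\label{loop}
\end{equation}
We do not know the denominators on the left, but we know that they are positive.
If all the numerators are positive, some term on the right does not vanish.
Expanding its two filters in their eigenvectors, we find two pure states whose
transition probabilities differ in the two directions. Hence, {\it if at some
$\Dt$ each class of a closed loop precedes the next one, then some transition
between B states differs from its reverse, whatever the decay amplitudes are.}
The same holds after integrating over a common range of $\Dt$, so the test can
be made by counting events.

To pass from reversed transitions to T itself, the filters must be {\it T-even}:
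$E_f^*=E_f$, that is, $e_{fy}=0$. Let ${\cal A}$ be the matrix of decay
amplitudes, with one column for each flavour and one row for each state of a
T-invariant basis of final states. Then $E_f={\cal A}^\dagger\Pi_f{\cal A}$,
where $\Pi_f$ describes the selection. To first order in the weak interaction, T
invariance gives Watson's relation~\cite{watson}
\begin{equation}
{\cal A}={\cal S}{\cal A}^*,\qquad\mbox{and so}\qquad
E_f^*={\cal A}^\dagger{\cal S}\,\Pi_f^*\,{\cal S}^\dagger{\cal A},
\label{watson}
\end{equation}
with ${\cal S}$ the symmetric unitary rescattering matrix. In a T-invariant
theory a filter is therefore T-even in each of the following cases (compare the
list in Ref.~\cite{bbn13}).
\begin{itemize}
\item[(a)] The selection is symmetric under motion reversal and closed under
rescattering: $\Pi_f^*=\Pi_f$ and $[{\cal S},\Pi_f]=0$. This covers semileptonic
decays selected by the lepton, up to electromagnetic rescattering. Wrong-sign
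amplitudes and CPT violation may have any size.
\item[(b)] The decays are flavour specific, so that $E_f$ is diagonal.
\item[(c)] The class is its own CP conjugate and its decay chain respects CPT.
The chain then respects CP, which acts on the B states as $\sigma_x$ up to a
phase because $({\rm CPT})^2=1$. Thus $E_f$ commutes with $\sigma_x$ and is
real. This covers $J/\psi K_{S,L}$, with wrong-strangeness amplitudes of any
size and any strong phase.
\end{itemize}
Mixtures of T-even filters are T-even. No case requires orthogonality, and none
restricts CPT violation in the B mixing.

We now turn to the size of the violation. Write the state of a meson as
$(X_0+\vec X\cdot\vec\sigma)/2$. The most general differentiable linear
evolution begins as
\begin{equation}
\dot X_0=-\G X_0-\vec\gamma_1\cdot\vec X,\qquad
\dot{\vec X}=-\vec\gamma_2X_0+\vec\omega\times\vec X-K\vec X,
\label{gen}
\end{equation}
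with $K$ a symmetric matrix. The rotation is the term $-i[M,\rho]$ with
$M=M_0+\vec\omega\cdot\vec\sigma/2$, which defines the mass matrix when there is
decoherence. Thus $\mu_T=|\omega_y|$, and T invariance requires $\omega_y=0$. We
put $\vec\gamma=(\vec\gamma_1+\vec\gamma_2)/2$. Without decoherence
$\vec\gamma_1=\vec\gamma_2$, $K=\G$ and
$\boldsymbol\G=\G+\vec\gamma\cdot\vec\sigma$.

By \eq{int} the intensity is proportional to $X_0+\vec e_g\cdot\vec X$, with
initial values $X_0=1$ and $\vec X=-\vec e_f$. The terms with $\G$ and $K$ are
symmetric in $f$ and $g$. For any two classes whose intensity does not vanish at
$\Dt=0$, the initial slope of the asymmetry is then\footnote{The pair may also
be in the depolarized state $(1-p\,\vec\sigma\otimes\vec\sigma)/4$ with
$0<p\le1$. One finds \eq{slope} again, with the same $\vec\omega$, with
$\sqrt p\,\vec e$ in place of $\vec e$, and with
$\vec\gamma=(p\vec\gamma_1+\vec\gamma_2)/(2\sqrt p)$. The bounds are unchanged.}
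\begin{equation}
L_{fg}\equiv\frac{dA_{fg}}{d\Dt}\bigg|_{0}
=\frac{\vec\gamma\cdot(\vec e_f-\vec e_g)
-\vec\omega\cdot(\vec e_f\times\vec e_g)}{1-\vec e_f\cdot\vec e_g}=-L_{gf}.
\label{slope}
\end{equation}
For T-even filters only $\omega_y$, $\gamma_x$ and $\gamma_z$ enter. Introduce
the vectors $e_f=(1,e_{fx},e_{fz})$ and $x=(\omega_y,\gamma_z,-\gamma_x)$ in a
Minkowski space with metric $(+,-,-)$. Then
\begin{equation}
L_{fg}=\frac{\det(x,e_f,e_g)}{e_f\cdot e_g},\qquad
x\cdot x=\mu_T^2-\gamma_x^2-\gamma_z^2 .
\label{mink}
\end{equation}

Take three classes $1,2,3$, and set $G_{ij}=e_i\cdot e_j$ and
$D=\det(e_1,e_2,e_3)$. Positivity of the filters gives $G_{ii}\ge0$ and
$G_{ij}^2\ge G_{ii}G_{jj}$. The Gram determinant therefore satisfies
\begin{align}
D^2&=2G_{12}G_{23}G_{31}+G_{11}G_{22}G_{33}
-G_{11}G_{23}^2-G_{22}G_{31}^2-G_{33}G_{12}^2\nonumber\\
&\le2G_{12}G_{23}G_{31},
\end{align}
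so that $\lambda=D^2/(2G_{12}G_{23}G_{31})$ lies between 0 and 1. Suppose that
$D\ne0$ and expand $x=\sum_i\xi_ie_i$. By \eq{mink},
\begin{equation}
L_{23}=\xi_1D/G_{23},\qquad L_{31}=\xi_2D/G_{31},\qquad L_{12}=\xi_3D/G_{12}.
\label{xi}
\end{equation}
The sum $Q=L_{12}L_{23}+L_{23}L_{31}+L_{31}L_{12}$ is thus
\begin{equation}
Q=2\lambda\sum_{i<j}\xi_i\xi_jG_{ij}
=\lambda\Big(x\cdot x-\sum_iG_{ii}\,\xi_i^2\Big)\le\lambda\,\mu_T^2\le\mu_T^2 .
\label{Q}
\end{equation}
The case $D=0$ follows by continuity. This is our main result: {\it for any
three classes with T-even filters, and for any evolution between the two
decays,}
\begin{equation}
\mu_T^2\ \ge\ L_{12}L_{23}+L_{23}L_{31}+L_{31}L_{12}.
\label{main}
\end{equation}
{\it In particular, the right-hand side cannot be positive in a T-invariant
theory.}

No better bound follows from the three slopes. To see this, prescribe their
values and choose three distinct pure T-even filters, for which $G_{ii}=0$ and
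$\lambda=1$. \eq{xi} fixes $x$, and \eq{Q} gives $x\cdot x=Q$. The slopes do not
change under a proper orthochronous Lorentz transformation of all the vectors,
followed by a rescaling of each $e_i$ to unit time component. If $Q>0$ we can
bring $x$ to $(\pm\sqrt Q,0,0)$, which is a model with $\vec\gamma=0$ and
$\mu_T^2=Q$. If $Q<0$ we can make the time component of $x$ vanish, which is a
T-invariant model once $\G$ is taken large enough for $\boldsymbol\G$ to be
positive.

Consider next a loop of four classes with positive slopes $L_1=L_{12}$,
$L_2=L_{23}$, $L_3=L_{34}$ and $L_4=L_{41}$. Applied to the triangles $123$ and
$134$, \eq{main} gives
\[
\mu_T^2\ge L_1L_2+L_{31}(L_1+L_2),\qquad
\mu_T^2\ge L_3L_4-L_{31}(L_3+L_4).
\]
Eliminating the unmeasured $L_{31}$ (by continuity if it is undefined), we
obtain
\begin{equation}
\mu_T^2\ \ge\ \frac{L_1L_2(L_3+L_4)+L_3L_4(L_1+L_2)}{L_1+L_2+L_3+L_4}
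\ \ge\ \big(\min_kL_k\big)^2 .
\label{four}
\end{equation}
The Standard Model with ideal tags saturates both inequalities on the loop
$\ell^+,K_S,\ell^-,K_L$, where $L_k=\mu_T=\Dm\sin2\beta$. Here and below
$K_{S,L}$ stands for charmonium plus $K_{S,L}$. The two intensities of
Ref.~\cite{as} correspond to two disjoint links of this loop, which are not
enough when the filters are unknown.\footnote{Take $\omega_y=0$,
$\vec e_{\ell^\pm}=\pm\hat z$, $\vec e_{K_S}=\vec e_{K_L}=-\hat x$ and
$\vec\gamma=\gamma\hat x$. This T-invariant model has
$L_{\ell^+K_S}=L_{\ell^-K_L}=\gamma$.}

So far the evolution was arbitrary and the state of the pair was known. We now
exchange these roles. Let a beam in an unknown state $\rho$ evolve with a
constant $H$, whose eigenvalues differ by $\Dm-i\DG/2$ with $\Dm\neq0$. Let $V$
have the heavy and light eigenvectors as columns, with $\det V=1$. Put
$\tilde E^g=V^\dagger E_gV$ and $\tilde\rho=V^{-1}\rho\,(V^{-1})^\dagger$. The
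rate in the class $g$ is
\begin{equation}
R_g(t)=a_ge^{-\G_Ht}+b_ge^{-\G_Lt}+e^{-\G t}\,\re\big(w_ge^{-i\Dm t}\big),
\end{equation}
with $a_g=\tilde E^g_{HH}\tilde\rho_{HH}$, $b_g=\tilde E^g_{LL}\tilde\rho_{LL}$
and $w_g=2\tilde E^g_{LH}\tilde\rho_{HL}$. Positivity gives
$|w_g|^2\le4a_gb_g$. The number $W_g=w_g/(a_g+b_g)=C_g+iS_g$ collects the usual
cosine and sine coefficients.

A T-even filter obeys $\Tr(E_g\sigma_y)=0$. In terms of the Hermitian matrix
$N=V^{-1}\sigma_y(V^{-1})^\dagger$ this reads
\begin{equation}
N_{HH}\tilde E^g_{HH}+N_{LL}\tilde E^g_{LL}
+2\,\re\big(N_{HL}\tilde E^g_{LH}\big)=0 .
\label{plane}
\end{equation}
Set $\nu=-N_{HH}N_{LL}$. Since $\det N=-1$, we have $|N_{HL}|^2=1-\nu$. If
$(u_1,u_2)$ and $(v_1,v_2)$ are the rows of $V^{-1}$, then
$N_{HH}=2\,\im(u_1u_2^*)$ and $N_{LL}=2\,\im(v_1v_2^*)$, while
$H_{12}-H_{21}=(\Dm-i\DG/2)(u_1v_1+u_2v_2)$. Hence
\begin{equation}
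\frac{|H_{12}-H_{21}|^2}{\Dm^2+\DG^2/4}=|u_1v_1^*+u_2v_2^*|^2+\nu\ \ge\ \nu .
\label{nu}
\end{equation}
If $H$ is T-invariant, then $\nu\le0$. It follows that $N_{HL}\ne0$ and that
$N_{HH}$ and $N_{LL}$ do not have opposite signs. By \eq{plane},
$\re(N_{HL}\tilde E^g_{LH})$ cannot then take both signs as $g$ varies. The beam
enters $w_g$ only through the common factor $\tilde\rho_{HL}$. Therefore {\it
the relative oscillation phases of different classes do not depend on the beam,
and for T-even filters T invariance confines them to a closed half circle.}

This statement also has a quantitative form. Suppose that the convex hull of the
points $W_g$ contains the disc of radius $r>0$ centred at the origin; note that
$r\le1$ and $\tilde\rho_{HL}\neq0$. We claim that $\nu\ge r^2$. If $N_{HL}=0$
then $\nu=1$ and we are done. Otherwise put $\alpha=N_{HH}/\tilde\rho_{HH}$,
$\beta=N_{LL}/\tilde\rho_{LL}$ and $\kappa=N_{HL}/\tilde\rho_{HL}$. After
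dividing by $a_g+b_g$, each class gives a triple $(a,b,W)$ with
\[
a+b=1,\qquad (a-b)^2+|W|^2\le1,\qquad \alpha a+\beta b+\re(\kappa W)=0 .
\]
These conditions are convex, so such a triple exists for every $W$ in the hull.
At the two points $W=\mp r\kappa^*/|\kappa|$ we have
$\alpha a+\beta b=\pm r|\kappa|$ and $|a-b|\le s\equiv\sqrt{1-r^2}$. Thus
$\alpha$ and $\beta$ have opposite signs, and
\[
|\alpha|(1+s)-|\beta|(1-s)\ge2r|\kappa|,\qquad
|\beta|(1+s)-|\alpha|(1-s)\ge2r|\kappa| .
\]
Multiplying these and using $\alpha^2+\beta^2\ge2|\alpha\beta|$ gives
$s^2|\alpha\beta|\ge r^2|\kappa|^2$. Since
$|\tilde\rho_{HL}|^2\le\tilde\rho_{HH}\tilde\rho_{LL}$, we get
$(1-r^2)\nu\ge r^2(1-\nu)$, which is the claim. With \eq{nu} we conclude that
{\it for T-even filters and any beam, entangled or not,}
\begin{equation}
|H_{12}-H_{21}|\ \ge\ r\,\sqrt{\Dm^2+\DG^2/4}\,.
\label{beam}
\end{equation}
This bound is sharp as well. Take $\vec\gamma=0$ and a pure beam whose Bloch
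vector is perpendicular to $\vec\omega$. Then $W_g$ is the projection of
$\vec e_g$ on the plane perpendicular to $\vec\omega$, and the pure T-even
filters trace an ellipse with semiaxes 1 and $\mu_T/\Dm$.

We now apply these results to data. BaBar fitted each of the eight ordered pairs
of decays to $e^{-\G\Dt}(1+S\sin\Dm\Dt+C\cos\Dm\Dt)$, with free $S$ and
$C$~\cite{babar12,babar16}. We take these fits, and their corrections for
background, resolution and mistags, as published.\footnote{The fit function
neglects $\DG$, although our inequalities do not. In the check of
Ref.~\cite{babar16}, $\DG/\G=0.01$ changes $S$ by no more than $0.008$.} For any
$H$, the two orders of a pair have the same normalization, the same $C$ and
opposite $S$~\cite{bbn16}. Either fit therefore measures the slope, and
$L_{fg}=-\Dm\,S/(1+C)$ in terms of the fit to the order $(g,f)$. For each link
we use the more precise fit, with statistical and systematic errors added in
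quadrature and treated as Gaussian:
\begin{center}
\small
\begin{tabular}{cccccc}
\hline
link $f\to g$ & $S$ for $(g,f)$ & $C$ for $(g,f)$ & $-S/\sigma_S$ &
$L_{fg}/\Dm$ & 95\% limit\\
\hline
$\ell^+\to K_S$ & $-0.66\pm0.072$ & $-0.05\pm0.067$ & 9.2 & 0.69 & $>0.51$\\
$K_S\to\ell^-$ & $-0.76\pm0.072$ & $+0.08\pm0.085$ & 10.5 & 0.70 & $>0.52$\\
$\ell^-\to K_L$ & $-0.83\pm0.125$ & $+0.11\pm0.144$ & 6.6 & 0.75 & $>0.46$\\
$K_L\to\ell^+$ & $-0.69\pm0.117$ & $-0.02\pm0.136$ & 5.9 & 0.70 & $>0.41$\\
\hline
\end{tabular}
\end{center}
The other four fits give $S=0.55$, $0.67$, $0.51$ and $0.70$, and so confirm
every sign.

For $0<\Dm\Dt<\pi$ the data thus form a closed loop: $\ell^+$ precedes $K_S$,
which precedes $\ell^-$, which precedes $K_L$, which precedes $\ell^+$. If every
transition were equal to its reverse, at least one link would have to fail. The
probability of the observation is then at most that for the weakest link,
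whatever the correlations between the fits. That hypothesis is excluded at
$5.9\sigma$. The figure is lower than BaBar's because the excluded hypothesis is
much wider: it contains all possible decay amplitudes.

The central values in \eq{four} give $\mu_T\ge0.71\,\Dm$. For a limit that needs
no correlation matrix, note that the standard deviation of $-S-l\,(1+C)$ is at
most $\sigma_S+l\,\sigma_C$ for $l\ge0$. A one-sided 95\% lower limit on each
$L_{fg}/\Dm$ is therefore $(-S-1.645\,\sigma_S)/(1+C+1.645\,\sigma_C)$, listed
in the last column. The smallest of the four is a valid 95\% limit on the
smallest slope. Hence either the filters themselves are not T-even, or
\begin{equation}
|M_{12}-M_{21}|>0.41\,\Dm>1.3\times10^{-4}\ {\rm eV}
\qquad(95\%\ {\rm C.L.}).
\label{limit}
\end{equation}

The $K_L$ is not essential. By \eq{main}, T invariance and the first two links
would require a dilepton slope $L_{\ell^+\ell^-}\ge0.35\,\Dm$. For $\DG=0$ the
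magnitude of this slope, in units of $\Dm$, is that of the parameter reported as
$\im\,z=-0.014\pm0.008$~\cite{babar06}. If the lepton classes of the two
analyses are identified, the central values give $\mu_T\ge0.68\,\Dm$.

The fits in which the flavour decay comes first can also be read without
entanglement, with the partner regarded as an unknown beam. After an $\ell^+$
they give $W_{K_S}=0.01+0.55i$ and $W_{K_L}=-0.02-0.69i$. The lepton points were
not fitted in the same analysis, but flavour oscillation data place them near
$\pm1$~\cite{belle}. These four points surround the origin, with
$r\simeq0.48$ in \eq{beam}. To test the phases alone we may take $K_S$ from the
$\ell^-$ tagged beam and $K_L$ from the $\ell^+$ tagged one. Suppose that in
both beams the lepton phases are within $15^\circ$ of their nominal values. The
half circle is then excluded if $-S\cos15^\circ\pm C\sin15^\circ>0$ in the
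second and fourth rows of the table. With errors added linearly, this holds by
at least $4.4\sigma$.

It remains to discuss the condition on the filters. Small departures from it are
under control. If $|e_{fy}|\le\epsilon$ for all classes, dropping these
components changes the numerator of \eq{slope} by at most
$2\epsilon(|\vec\omega|+|\vec\gamma|)$ and the denominator by at most
$\epsilon^2$. The denominator is the coincidence rate at $\Dt=0$ relative to
that of two independent unpolarized mesons, and it equals 1 for ideal tags on
each link. The flavour classes of BaBar include hadronic tags, which are T-even
insofar as they are flavour specific; an analysis with leptons alone would not
need this input.

The condition cannot be dropped altogether, as Ref.~\cite{app} anticipated. Take
$M$ real and $\boldsymbol\G\propto1$, and give a rare channel any amplitudes
$(A,\bar A)$. Add an unobserved channel with amplitudes $(A^*,\bar A^*)$, and
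let ${\cal S}$ exchange the two. This ${\cal S}$ is symmetric and unitary, and
\eq{watson} holds. The two filters have a real sum, so the remaining width can
be assigned to elastic channels with real amplitudes. Doing this for $K_S$ and
$K_L$ gives a T-invariant model that reproduces exactly the ideal Standard Model
intensities for the four classes. No analysis of these intensities, including
those of Refs.~\cite{as,babar12}, can exclude it. It requires both CPT violation
in the decay and inelastic rescattering, and it still has transitions that
differ from their reverses. A measurement of \eq{main} with $\ell^+$, $\ell^-$
and $B^0\to K_S\nu\bar\nu$~\cite{nunu}, where there is no rescattering, would
remove every CPT assumption on the B decay. Such a measurement is not yet
available.

In summary, orthogonal tags are not needed to test time reversal in B mesons.
The order of the decays at the B factories forms a closed loop, and this alone
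shows that some transition differs from its reverse, for any decay amplitudes.
For T-even filters, the slopes of the temporal asymmetries bound the T-odd part
of the mass matrix through the exact and optimal inequality (\ref{main}). The
inequality (\ref{beam}) gives a corresponding bound without entanglement. On the
published fits the loop is established at $5.9\sigma$, and
$|M_{12}-M_{21}|$ exceeds $0.41\,\Dm$ at 95\% confidence level, however large
the CPT violation in the mixing may be.

\begin{thebibliography}{99}
\bibitem{cp} J.~H.~Christenson, J.~W.~Cronin, V.~L.~Fitch and R.~Turlay, Phys.
Rev. Lett. {\bf 13} (1964) 138; B.~Aubert {\it et al.} (BaBar), Phys. Rev. Lett.
{\bf 87} (2001) 091801; K.~Abe {\it et al.} (Belle), Phys. Rev. Lett. {\bf 87}
(2001) 091802.
\bibitem{cplear} A.~Angelopoulos {\it et al.} (CPLEAR), Phys. Lett. B {\bf 444}
(1998) 43.
\bibitem{wolf} L.~Wolfenstein, Phys. Rev. Lett. {\bf 83} (1999) 911.
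\bibitem{bb} M.~C.~Ba\~nuls and J.~Bernab\'eu, Phys. Lett. B {\bf 464} (1999)
117; Nucl. Phys. B {\bf 590} (2000) 19.
\bibitem{as} E.~\'Alvarez and A.~Szynkman, Mod. Phys. Lett. A {\bf 23} (2008)
2085, hep-ph/0611370.
\bibitem{bmv} J.~Bernab\'eu, F.~Mart\'{\i}nez-Vidal and P.~Villanueva-P\'erez,
JHEP {\bf 08} (2012) 064, arXiv:1203.0171.
\bibitem{babar12} J.~P.~Lees {\it et al.} (BaBar), Phys. Rev. Lett. {\bf 109}
(2012) 211801, arXiv:1207.5832.
\bibitem{app} E.~Applebaum, A.~Efrati, Y.~Grossman, Y.~Nir and Y.~Soreq, Phys.
Rev. D {\bf 89} (2014) 076011, arXiv:1312.4164.
\bibitem{mou} T.~Morozumi, H.~Okane and H.~Umeeda, arXiv:1411.2104.
\bibitem{bbn16} J.~Bernab\'eu, F.~J.~Botella and M.~Nebot, JHEP {\bf 06} (2016)
100, arXiv:1605.03925.
\bibitem{bbn13} J.~Bernab\'eu, F.~J.~Botella and M.~Nebot, Phys. Lett. B
{\bf 728} (2014) 95, arXiv:1309.0439; see Eq.~(13) there.
\bibitem{kolm} A.~Kolmogoroff, Math. Ann. {\bf 112} (1936) 155.
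\bibitem{single} M.~Fidecaro, H.-J.~Gerber and T.~Ruf, arXiv:1312.3770;
K.~R.~Schubert, Prog. Part. Nucl. Phys. {\bf 81} (2015) 1, arXiv:1409.5998.
\bibitem{watson} K.~M.~Watson, Phys. Rev. {\bf 95} (1954) 228.
\bibitem{babar16} J.~P.~Lees {\it et al.} (BaBar), Phys. Rev. D {\bf 94} (2016)
011101, arXiv:1605.04545; Table~I lists the coefficients used here.
\bibitem{babar06} B.~Aubert {\it et al.} (BaBar), Phys. Rev. Lett. {\bf 96}
(2006) 251802.
\bibitem{belle} A.~Go {\it et al.} (Belle), Phys. Rev. Lett. {\bf 99} (2007)
131802, quant-ph/0702267.
\bibitem{nunu} S.~Descotes-Genon, S.~Fajfer, J.~F.~Kamenik and M.~Novoa-Brunet,
arXiv:2208.10880.
\end{thebibliography}

\end{document}
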